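\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\tf}{\tilde f}
\newcommand{\mh}{\tilde m_h}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathrm H}
\newcommand{\Pm}{\mathrm P}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Fa}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BD}{BD}

\begin{document}

\title[Semi-hyperbolic Rational Semigroups]
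{A Short Proof of the Sumi--Urba\'nski Theorem on Julia Sets of Semi-hyperbolic Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sumi and Urba\'nski on the dimensions, the conformal measure and the invariant measure of a finitely generated semi-hyperbolic rational semigroup. One recursive inequality for the number of separated points in a ball shows that the Julia set is Ahlfors regular. The conformal measure is then the lift of the Hausdorff measure, and the invariant density comes from Fatou's lemma. No critical orbit is followed, and only textbook results are used. The proof requires the ordinary open set condition in place of the nice one, and no hypothesis on the M\"obius elements of the semigroup.
\end{abstract}
\maketitle

\section{Introduction}

Let $f_1,\dots,f_u$, $u\ge1$, be non-constant rational maps of the Riemann sphere $\oc$. Their finite compositions form the rational semigroup $G=\langle f_1,\dots,f_u\rangle$. The Fatou set $F(G)$ is the largest open set on which $G$ is a normal family, and the Julia set is
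$$
J=J(G):=\oc\setminus F(G).
$$
The basic theory of these sets can be found in the papers of Hinkkanen and Martin (\cite{HM}) and Sumi (\cite{S1}). We need from it only the elementary identity
\begin{equation}\label{bss}
J=f_1^{-1}(J)\cup\dots\cup f_u^{-1}(J).
\end{equation}
It suggests that $J$ should have the geometry of a self-similar set. The obstacles are the overlaps of the sets $f_j^{-1}(J)$ and the critical points lying in $J$.

Sumi (\cite{S3}) proved Bowen's formula for expanding semigroups with the open set condition. Urba\'nski (\cite{U1,U2}) studied conformal, Hausdorff and invariant measures of a single map with non-recurrent critical points. In \cite{SU}, Sumi and Urba\'nski overcame both obstacles at once. They build a conformal measure by the Patterson--Sullivan method, and estimate it by an induction over a partial order on the critical points and a stratification of $J$. Its uniqueness is proved with Federer's Vitali relations. The invariant measure is obtained by Martens' method as a $\sigma$-finite measure and is then shown to be finite. The case $u=1$ is referred to \cite{U1,U2}. The later memoir \cite{ASU} starts from this theorem and develops the same tools further.

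In this paper we prove the whole theorem of \cite{SU} without these tools, by reversing the order of the argument. We first show that $J$ is Ahlfors regular, before any dynamical measure is constructed. Let $M(s)$ be the largest number of $s$-separated points in $J$, and let $M^+(s)$ be the largest number of $sr$-separated points of $J$ in any small ball of radius $r$. Such a ball is carried to a definite size by boundedly many elements of $G$, which have boundedly many critical points near it. Removing the balls of radius $\kappa r$ around those points gives
\begin{equation}\label{key}
M^+(s)\le C_\kappa M(s)+K\,M^+(s/\kappa),
\end{equation}
where $K$ does not depend on $\kappa$. Since $J$ has positive box dimension, the last term can be absorbed when $\kappa$ is small. This replaces the entire induction over critical points. Once $J$ is known to be regular, the Hausdorff measure lifts to a conformal measure, and the remaining assertions have short proofs.

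Several ideas are borrowed. Deducing regularity from sub- and supermultiplicativity is the implicit method of McLaughlin and Falconer (\cite{Mc,F1}, see also \cite{Fr}); inequality \eqref{key} is what adapts it to critical points. Carrying small balls to a definite size with bounded degree is the ``conformal elevator'' (see \cite{HP,Nt}). Lemma~\ref{proper} and Proposition~\ref{small} are variants of the distortion lemmas in \cite{CJY,S2}. Exponential shrinking (Proposition~\ref{shrink}) is due to Sumi (\cite{S2}), following Ma\~n\'e (\cite{Ma}) and \cite{CJY}; we include a direct proof under the open set condition. The area count in Lemma~\ref{family} goes back to \cite{Hu} and has a counterpart in \cite{SU}. The conformality of Hausdorff measures was used by Sullivan (\cite{Sul}). The argument that the pressure does not depend on the base point is the one in \cite{SU}. The subtraction in Theorem~\ref{conf} and the lower limit in Theorem~\ref{inv} are standard devices.

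We now fix the notation needed for the statement. Balls $B(z,r)$, distances, diameters, the area $l_2$ and the norms $|g'|$ for $g\in G$ refer to the spherical metric $|dz|/(1+|z|^2)$. We write $G^*=G\cup\{\mathrm{Id}\}$, denote by $\CV(g)$ the set of critical values of $g$, and put
$$
Z=\overline{\bigcup_{g\in G^*}\bigcup_{j=1}^u g(\CV(f_j))}=\overline{\bigcup_{g\in G}\CV(g)} .
$$
A word is a finite, possibly empty, sequence $\om=\om_1\dots\om_n$ in $\{1,\dots,u\}$. We put $|\om|=n$ and $f_\om=f_{\om_n}\circ\dots\circ f_{\om_1}$, so that $f_{\om\gamma}=f_\gamma\circ f_\om$. Two words are incomparable if neither begins with the other. Let $\Sigma_u=\{1,\dots,u\}^{\mathbb N}$, with shift $\sigma$. The first $n$ letters of $\tau\in\Sigma_u$ form the word $\tau|_n$, and $[\om]$ is the set of sequences beginning with $\om$. The skew product associated with $f=(f_1,\dots,f_u)$ and the projection to the sphere are
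$$
\tf(\tau,z)=(\sigma\tau,f_{\tau_1}(z)),\qquad p_2(\tau,z)=z .
$$
The Julia set $J(\tf)$ is the closure in $\Sigma_u\times\oc$ of the set of pairs $(\tau,z)$ such that $(f_{\tau|_n})_n$ is normal in no neighborhood of $z$.

\begin{dfn}\label{dsh}
$G$ is semi-hyperbolic if there are $N\ge1$ and $\delta>0$ such that, for all $x\in J$, every $g\in G$ has degree at most $N$ on every component of $g^{-1}(B(x,\delta))$.
\end{dfn}

\begin{dfn}
The open set condition holds if there is a non-empty open set $U\subset\oc$ such that $f_1^{-1}(U),\dots,f_u^{-1}(U)$ are pairwise disjoint subsets of $U$.
\end{dfn}

\begin{dfn}
For $t\ge0$, counting preimages with multiplicity, let
$$
S_G(z,t)=\sum_{g\in G}\sum_{g(y)=z}|g'(y)|^{-t},\qquad
T_f(z,t)=\sum_{|\om|\ge1}\sum_{f_\om(y)=z}|f_\om'(y)|^{-t},
$$
$$
P_z(t)=\limsup_{n\to\infty}\frac1n\log\sum_{|\om|=n}\sum_{f_\om(y)=z}|f_\om'(y)|^{-t}.
$$
Let $S_G(z)$ and $T_f(z)$ be the infima of those $t$ for which the respective series is finite, with $\inf\emptyset=\infty$. Put $s_0(G)=\inf_{z\in\oc}S_G(z)$ and $t_0(f)=\inf_{z\in\oc}T_f(z)$.
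\end{dfn}

\begin{dfn}
A Borel probability measure $\nu$ on $J(\tf)$ is $t$-conformal if $\nu(\tf(A))=\int_A|\tf'|^t\,d\nu$ for every Borel set $A\subset J(\tf)$ on which $\tf$ is injective. Here $|\tf'(\tau,z)|=|f_{\tau_1}'(z)|$.
\end{dfn}

We write $\Hm^h$, $\Pm^h$ for the Hausdorff and packing measures, both defined with diameters, and $\HD$, $\PD$, $\BD$ for the Hausdorff, packing and box dimensions.

\begin{thm}[see Lemma~\ref{nowhere} and Theorems~\ref{reg}, \ref{conf}, \ref{press}, \ref{inv}]\label{main}
Let $G=\langle f_1,\dots,f_u\rangle$ be semi-hyperbolic, contain a map of degree at least two, and satisfy the open set condition. Then the following hold.
\begin{itemize}
\item[(a)] $J\cap Z$ is nowhere dense in $J$. For each $t\ge0$, the function $z\mapsto P_z(t)$ has a constant value $P(t)$ on a neighborhood of $J\setminus Z$ in $\oc$.
\item[(b)] The function $P$ has exactly one zero $h$.
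\item[(c)] There is exactly one $h$-conformal measure $\mh$ on $J(\tf)$.
\item[(d)] The measure $m_h=\mh\circ p_2^{-1}$ satisfies $C^{-1}r^h\le m_h(B(z,r))\le Cr^h$ for some $C\ge1$, all $z\in J$ and all $r\in(0,1]$.
\item[(e)] $h=\HD(J)=\PD(J)=\BD(J)$, and $h=T_f(z)=t_0(f)=S_G(z)=s_0(G)$ for every $z\in J\setminus Z$.
\item[(f)] The measures $\Hm^h|_J$, $\Pm^h|_J$ and $m_h$ are equivalent, with Radon--Nikodym derivatives bounded away from $0$ and $\infty$. In fact $m_h=\Hm^h|_J/\Hm^h(J)$.
\item[(g)] $\Hm^h(J)$ and $\Pm^h(J)$ are positive and finite.
\item[(h)] Exactly one $\tf$-invariant Borel probability measure $\tilde\mu_h$ on $J(\tf)$ is absolutely continuous with respect to $\mh$. It is equivalent to $\mh$ and metrically exact.
\end{itemize}
\end{thm}

\begin{rem}
The main theorem of \cite{SU} has the same conclusions, apart from the last equality in {\rm(f)}, and two more hypotheses. These are that the M\"obius elements of $G$ are loxodromic, and that the open set condition is ``nice'': $U$ fills a definite proportion of the area of every ball centered in $\overline U$. We use neither.
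\end{rem}

The proof occupies Sections~\ref{s:pre}--\ref{s:inv}. Section~\ref{s:ex} contains an example.

\section{Preliminaries}\label{s:pre}

From now on the hypotheses of Theorem~\ref{main} are in force, and $N$, $\delta$ are as in Definition~\ref{dsh}, with $\delta\le1/100$. We write $a\lesssim b$ if $a/b$ is bounded by a constant depending only on $f$ and $U$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $B=B(z,r)$ we put $2B=B(z,2r)$. The unit disk is $\D$.

\subsection{Distortion and Measures}

\begin{lem}\label{proper}
For every $\eta>0$ there is $c>0$ with the following property. Let $V\subset\oc$ be a domain and $\varphi:V\to\D$ a proper holomorphic map of degree at most $N$. If a connected set $E\subset V$ and a continuum $\Gamma\subset\oc\setminus V$ both have diameter at least $\eta$, then $\sup_E|\varphi|\ge c$.
\end{lem}

\begin{proof}
Let $\psi$ map the component of $\oc\setminus\Gamma$ containing $V$ conformally onto $\D$, with $0\in\psi(E)$. Its inverse omits three points at mutual distances at least $\eta/2$, and by Montel's theorem all such maps form an equicontinuous family. Hence $|\psi|$ takes on $E$ every value in $[0,a]$, where $a\in(0,1)$ depends only on $\eta$. Let $v_i$ be the zeros of $\varphi$, repeated according to multiplicity. There are at most $N$ of them, so some $y\in E$ satisfies $|\psi(y)-\psi(v_i)|\ge a/(2N)$ for all $i$. The quotient of $\prod_i\frac12(\psi-\psi(v_i))$ by $\varphi$ is holomorphic on $V$, and has modulus at most $1$ by the maximum principle. Thus $|\varphi(y)|\ge(a/(4N))^N$.
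\end{proof}

We shall use three standard facts. For the first see \cite[Proposition~2.2]{F2} and \cite[Theorem~5.12]{Mat}, and for the second \cite[Corollary~2.14]{Mat}. The third is the change of variables for Hausdorff measure under a conformal map.

\begin{fact}\label{gmt}
Let $h>0$ and let $\nu$ be a Borel probability measure on $J$.
\begin{itemize}
\item[(a)] If $\nu(B(z,r))\ge cr^h$ for all $z\in J$ and all small $r$, then $\Hm^h(A)\le\Pm^h(A)\le2^hc^{-1}\nu(A)$ for all Borel sets $A\subset J$.
\item[(b)] If $A$ is Borel, then $\nu(B(z,r)\setminus A)/\nu(B(z,r))\to0$ as $r\to0$, for $\nu$-a.e.\ $z\in A$.
\item[(c)] If a non-constant rational map $g$ is injective on a Borel set $A$, then $\Hm^h(g(A))=\int_A|g'|^h\,d\Hm^h$. Images and preimages of $\Hm^h$-null sets under $g$ are $\Hm^h$-null.
\end{itemize}
\end{fact}

\subsection{Open Set Condition and Images of Balls}

Put $U_\om=f_\om^{-1}(U)$. By the open set condition, $U_{\om\gamma}\subset U_\om$, and
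\begin{equation}\label{osc}
U_\om\cap U_{\om'}=\emptyset\quad\text{if $\om$ and $\om'$ are incomparable.}
\end{equation}
Since $f_j^{-1}(\overline U)=\overline{U_j}\subset\overline U$, the set $\oc\setminus\overline U$ is forward invariant. So $J\subset\overline U$ by Montel's theorem.

Fix $g_0\in G$ with $\deg g_0>N$. We recall some classical facts (see \cite{Mi}). The set $J(g_0)\subset J$ is infinite. The exceptional set $\mathcal E$ of $g_0$ has at most two points, each with a single preimage under $g_0$. If an open set $O$ meets $J(g_0)$, then $g_0^k(O)$ contains any given compact subset of $\oc\setminus\mathcal E$ for all large $k$. Since $\deg g_0>N$, semi-hyperbolicity gives $\mathcal E\cap J=\emptyset$.

\begin{lem}\label{onto}
For every $a>0$ there are $q\ge1$ and an open set $W\supset J$ such that for each $x\in J$ some word $\gamma$ of length $q$ satisfies $f_\gamma(B(x,a))\supset W$.
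\end{lem}

\begin{proof}
Cover $J$ by finitely many balls $B_i$ of radius $a/2$ centered in $J$. By Montel's theorem some $g_i\in G$ maps $B_i$ to a set meeting $J(g_0)$, and then $g_0^kg_i(B_i)\supset J$ for large $k$. Since $f_1(J)\supset J$, we can lengthen the corresponding words to a common length $q$ and keep these inclusions. Let $W$ be the intersection of the resulting images of the $B_i$. Each ball $B(x,a)$, $x\in J$, contains some $B_i$.
\end{proof}

\section{Basic Properties of Semi-hyperbolic Semigroups}

\begin{lem}\label{nowhere}
The set $J\cap Z$ is nowhere dense in $J$.
\end{lem}

\begin{proof}
Choose $x\in J$, $g\in G$ and a component $V$ of $g^{-1}(B(x,\delta))$ so that $\deg(g|_V)$ is as large as possible. If $V$ contained a critical value of some $g_1\in G$, then $g\circ g_1$ would have a larger degree on a component of $g_1^{-1}(V)$. So $V\cap Z=\emptyset$, and a preimage $v\in V$ of $x$ lies in $J\setminus Z$. All preimages of $v$ under $G$ lie in $J\setminus Z$, and they are dense in $J$ by Lemma~\ref{onto}.
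\end{proof}

\begin{prop}\label{small}
For every $\eta>0$ there is $\e(\eta)>0$ with the following property. If $E$ is connected, $y\in E$, $g\in G^*$, $g(y)\in J$ and $\diam g(E)\le\e(\eta)$, then
\begin{itemize}
\item[(a)] $\diam E\le\eta$,
\item[(b)] $g(B(y,10\diam E))\subset B(g(y),\eta)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Otherwise there are such $E_k,y_k,g_k$ with $\diam E_k>\eta$ and $\diam g_k(E_k)\to0$. For large $k$, let $V_k$ be the component of $g_k^{-1}(B(g_k(y_k),\delta))$ containing $E_k$. As a branched cover of a disk of degree at most $N$, it has at most $N$ complementary components. Their diameters tend to $0$ by Lemma~\ref{proper}. So, along a subsequence, $\oc\setminus V_k$ converges to a finite set $A$. Take $w\notin A$ and a continuum $Q\subset\oc\setminus g_0^{-1}(A)$ containing $g_0^{-1}(w)$. For large $k$ we have $g_0(Q)\subset V_k$. Then $g_k\circ g_0$ has degree at least $\deg g_0>N$ on the component of $g_0^{-1}(V_k)$ containing $Q$, a contradiction.

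(b) We may decrease $\eta$. By (a), we may therefore assume that $\eta\le\delta$ and that all components of all sets $f_\om^{-1}(B(x,\eta))$, $x\in J$, have diameter less than $1/10$ and contain at most one critical value of each generator. By induction on $|\om|$, these components are simply connected.

Let $\diam g(E)<\eta$, and let $V\supset E$ be the component of $g^{-1}(B(g(y),\eta))$ containing $y$. Rotate the sphere so that $y=0$, and put $d=\diam E$, which we may assume positive. Suppose that $B(0,10d)\not\subset V$. Then the continuum $\oc\setminus V$ contains $\infty$ and a point of modulus less than $20d$, while $E$ contains $0$ and a point of modulus at least $d/3$. After the dilation $z\mapsto z/d$, both sets have diameter bounded below by an absolute constant. Lemma~\ref{proper} now bounds $\diam g(E)$ below by a positive number depending only on $\eta$ and $N$. Take $\e(\eta)$ smaller than this number.
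\end{proof}

\begin{prop}\label{shrink}
There are $\e_0>0$ and $\theta\in(0,1)$ such that $\diam E\lesssim\theta^{|\om|}$ whenever $E$ is connected, $f_\om(E)$ meets $J$, and $\diam f_\om(E)\le\e_0$.
\end{prop}

\begin{proof}
Put $\e_1=\e(1/10)$ and $\e_0=\e(\e_1/2)$. Let $d_n$ be the supremum of $\diam E$ over all $E,\om$ as in the statement with $|\om|=n$. We first show that $d_n\to0$.

Suppose not. Proposition~\ref{small}(b) and compactness give words $\om^k$ with $|\om^k|\to\infty$, converging to some $\tau\in\Sigma_u$, points $y_k\to y$ with $f_{\om^k}(y_k)\in J$, and a ball $B$ centered at $y$ with $\diam f_{\om^k}(B)\le\e_1$. Given $n$, the word $\om^k$ begins with $\tau|_n$ for large $k$. So \eqref{bss} and Proposition~\ref{small}(a) give
$$
f_{\tau|_n}(y)\in J,\qquad\diam f_{\tau|_n}(B)\le1/10\qquad(n\ge0).
$$
Thus $(f_{\tau|_n})_n$ is normal on $B$. If $u=1$, this contradicts $y\in J$.

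If $u\ge2$, take a limit $\phi=\lim_kf_{\tau|_{n_k}}$ with $n_k\to\infty$. It is non-constant by Proposition~\ref{small}(a), and $\phi(y)\in J$. By Lemma~\ref{onto}, some $f_\gamma(\phi(B))$ is a neighborhood of $J$. It meets both $U_1$ and $U_2$, because $f_j^{-1}(J)\subset J\cap\overline{U_j}$. Choose $\beta\in\{\gamma1,\gamma2\}$ so that, after passing to a subsequence, no $\sigma^{n_k}\tau$ begins with $\beta$. Choose $w\in B$ with $\phi(w)\in U_\beta$. Then $w\in U_{\tau|_{n_k}\beta}\subset U_{\tau|_{n_k}}$ for all large $k$. This contradicts \eqref{osc}, since $\tau|_{n_k}\beta$ and $\tau|_{n_l}$ are incomparable once $n_l\ge n_k+|\beta|$.

Now fix $p\ge1$ with $d_p\le\e(\e_0/2)$. Let $E,\om$ be as in the statement, with $|\om|=n+p$ and $y\in E\cap f_\om^{-1}(J)$. Then $g=f_{\om|_n}$ satisfies $g(y)\in J$ and $\diam g(E)\le d_p$. By Proposition~\ref{small}(b), the ball $B(y,10\diam E)$ is one of the sets in the definition of $d_n$. Hence $d_{n+p}\le d_n/10$.
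\end{proof}

\begin{cor}\label{julia}
Distinct words define distinct maps, and
$$
J(\tf)=\{(\tau,z):f_{\tau|_n}(z)\in J\text{ for all }n\ge0\}.
$$
In particular, $p_2(J(\tf))=J$ and $\tf^{-1}(J(\tf))=J(\tf)$.
\end{cor}

\begin{proof}
Incomparable words define distinct maps by \eqref{osc}. If $f_{\om\gamma}=f_\om$ with $\gamma$ non-empty, then $f_\gamma=\mathrm{Id}$, and the words $\gamma\gamma\cdots\gamma$ violate Proposition~\ref{shrink}.

The displayed set is closed, and $(f_{\tau|_n})_n$ is normal near $z$ whenever $(\tau,z)$ is outside it. If $(\tau,z)$ is inside it, Proposition~\ref{shrink} rules out equicontinuity at $z$. The last two identities follow from \eqref{bss}.
\end{proof}

\section{Magnification of Balls}

Let $L\ge1$ be a common Lipschitz constant of the generators. Fix $\lambda>0$ with $L\lambda\le\min\{\delta,\e_0,\e(\delta)\}$, and put $r_0=\lambda/3$.

\begin{dfn}
A word $\om$ magnifies a ball $B$ if $f_\om(B)$ meets $J$ and $\lambda\le\diam f_\om(B)\le L\lambda$.
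\end{dfn}

The map $f_\om$ is allowed to have critical points in $B$.

\begin{lem}\label{magn}
There are constants $C,K_1,q\ge1$, an open set $W\supset J$, and numbers $b=b(\kappa)\in(0,1)$ for $\kappa\in(0,1)$, such that the following hold whenever $\om$ magnifies $B=B(z,r)$.
\begin{itemize}
\item[(a)] For some word $\gamma$ of length $q$, we have $f_{\om\gamma}(2B)\supset W$ and $|f_{\om\gamma}'|\le C/r$ on $2B$.
\item[(b)] There is a set $\Delta$ of at most $K_1$ points such that
$$
\dist(f_\om(v),f_\om(v'))\ge b\,\dist(v,v')/r
$$
for all $v,v'\in B$ with $\dist(v,\Delta)\ge\kappa r$ and $\dist(v,v')\le br$.
\end{itemize}
\end{lem}

\begin{proof}
Take $y\in B\cap f_\om^{-1}(J)$. By Proposition~\ref{small}, $2r\le\delta$ and $f_\om(B(y,20r))\subset B(f_\om(y),\delta)$. Rotate the source and the target so that $y$ and $f_\om(y)$ become $0$. Then $r\D\subset2B\subset4r\D$, and $\varphi(\zeta)=f_\om(r\zeta)$ is holomorphic on $20\D$, with
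$$
\varphi(0)=0,\qquad|\varphi|\le1,\qquad\max_{|\zeta|\le4}|\varphi(\zeta)|\ge\lambda/2 .
$$
These conditions define a compact family of functions which contains no constant. By Cauchy's estimates and Hurwitz's theorem, the following hold for the Euclidean derivatives, uniformly over the family:
\begin{itemize}
\item[(i)] $\varphi'$ and $\varphi''$ are bounded on $5\D$;
\item[(ii)] $\varphi(\D)$ contains a fixed ball $B(0,a)$;
\item[(iii)] $\varphi'$ has at most $K_1$ zeros in $5\D$, and $|\varphi'|\ge c(\kappa)>0$ at the points of $4\D$ whose Euclidean distance from these zeros is at least $\kappa$.
\end{itemize}
The spherical and Euclidean metrics are comparable on $\D$. So (a) follows from (i), (ii), Lemma~\ref{onto} and the bound $|f_\gamma'|\le L^q$. For (b), let $\Delta$ be the set of critical points of $f_\om$ in $5r\D$, and apply Taylor's formula with (i) and (iii).
\end{proof}

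\begin{lem}\label{family}
There is $K_2\ge1$ such that every ball $B$ of radius $r\le r_0$ has a family $\Fa(B)$ of at most $K_2$ magnifying words with
$$
J(\tf)\cap p_2^{-1}(B)\subset\bigcup_{\om\in\Fa(B)}[\om]\times B .
$$
\end{lem}

\begin{proof}
For $(\tau,v)\in J(\tf)$ with $v\in B$, take the least $n$ with $\diam f_{\tau|_n}(B)\ge\lambda$. It exists by Proposition~\ref{shrink}, and $n\ge1$. By minimality, $\tau|_n$ magnifies $B$, and distinct words obtained in this way are incomparable. Let $\Fa(B)$ be the set of these words.

For $\om\in\Fa(B)$, Lemma~\ref{magn}(a) gives $W\cap U\subset f_{\om\gamma}(2B\cap U_\om)$, and so
$$
l_2(W\cap U)\le(C/r)^2\,l_2(2B\cap U_\om).
$$
Summing and using \eqref{osc}, we get $\#\Fa(B)\cdot l_2(W\cap U)\le4\pi C^2$. The open set $W\cap U$ is not empty, because $J\subset W\cap\overline U$.
\end{proof}

The area of $U$ was measured only inside the fixed set $W$. This is why no density condition on $U$ is needed.

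\begin{cor}\label{blow}
Let $z\in J$.
\begin{itemize}
\item[(a)] For each $r\le r_0$ there is a word $\om$ with $f_\om(J\cap B(z,r))\supset J$ and $|f_\om'|\lesssim1/r$ on $B(z,r)$.
\item[(b)] At most $K_2$ points of $J(\tf)$ project to $z$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), apply Lemma~\ref{magn}(a) to a word of $\Fa(B(z,r/2))$ and use \eqref{bss}. For (b), note that each $\om\in\Fa(B(z,r))$ satisfies $\lambda\le2rL^{|\om|}$. So for every $n$, taking $r$ small, we see that the sequences $\tau$ with $(\tau,z)\in J(\tf)$ have at most $K_2$ different initial words of length $n$.
\end{proof}

\section{Hausdorff and Packing Measures}

A set is $s$-separated if its distinct points are at distance at least $s$. Let $M(A,s)$ be the largest cardinality of an $s$-separated subset of $A\cap J$. Put
$$
M(s)=M(J,s),\qquad M^+(s)=\sup\{M(B(z,r),sr):z\in\oc,\ 0<r\le r_0\}.
$$
Comparing areas shows that both are $\lesssim s^{-2}$ for $s\le1$, and that
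\begin{equation}\label{doub}
M(bs)\lesssim b^{-2}M(s)\qquad(s>0,\ 0<b\le1).
\end{equation}

\begin{lem}\label{count}
{\rm(a)} $M(B(z,r),sr)\gtrsim M(s)$ for $z\in J$, $r\le r_0$ and $s\le1$.

{\rm(b)} Let $K=K_1K_2$. For every $\kappa\in(0,1)$ there is $C_\kappa$ such that
$$
M^+(s)\le C_\kappa M(s)+K\,M^+(s/\kappa)\qquad(0<s\le\kappa).
$$
\end{lem}

\begin{proof}
(a) The ball $B(z,r)$ is convex, so the map in Corollary~\ref{blow}(a) is $C'/r$-Lipschitz on it, for a constant $C'\ge1$. Choosing preimages of the points of a $C's$-separated subset of $J$, we get $M(B(z,r),sr)\ge M(C's)$. Now use \eqref{doub}.

(b) Let $B$ have radius $r\le r_0$ and let $Y\subset B\cap J$ be $sr$-separated. By Lemma~\ref{family} and Corollary~\ref{julia}, $Y$ is the union of the at most $K_2$ sets $Y_\om=Y\cap f_\om^{-1}(J)$, $\om\in\Fa(B)$. Fix $\om$, and take $\Delta$ and $b=b(\kappa)$ from Lemma~\ref{magn}(b). The balls of radius $\kappa r$ centered in $\Delta$ contain at most $K_1M^+(s/\kappa)$ points of $Y_\om$. The other points of $Y_\om$ can be divided into $\lesssim b^{-2}$ sets of diameter at most $br$. Each of these is mapped by $f_\om$ injectively onto a $bs$-separated subset of $J$. By \eqref{doub}, they contain $\lesssim b^{-4}M(s)$ points in all.
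\end{proof}

From now on $h$ denotes the upper box dimension of $J$:
$$
h=\limsup_{s\to0}\frac{\log M(s)}{\log(1/s)} .
$$
In Theorem~\ref{press} it will be identified with the zero of the pressure.

\begin{thm}\label{reg}
We have $h>0$ and
\begin{equation}\label{ahl}
\Hm^h(J\cap B(z,r))\asymp r^h\qquad(z\in J,\ 0<r\le1).
\end{equation}
Moreover, $\Pm^h\asymp\Hm^h$ on Borel subsets of $J$, both measures of $J$ are positive and finite, and $h=\HD(J)=\PD(J)=\BD(J)$.
\end{thm}

\begin{proof}
There is $c\in(0,1)$ such that
$$
cM(r)M(s)\le M(rs)\le M(r)M^+(s)\qquad(r,s\le r_0).
$$
For the first inequality, apply Lemma~\ref{count}(a) at the points of a largest $3r$-separated subset of $J$, and use \eqref{doub}. For the second, cover $J$ by $M(r)$ balls of radius $r$. Taking $r=s,s^2,\dots$ we obtain
$$
(cM(s))^k\le M(s^{k+1})\le M(s)M^+(s)^k .
$$
Since $M$ is monotone, $\limsup_kM(s^{k+1})^{1/k}=s^{-h}$. Therefore
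\begin{equation}\label{fek}
cM(s)\le s^{-h}\le M^+(s)\qquad(s\le r_0).
\end{equation}
As $J$ is infinite, $M(s)\to\infty$ when $s\to0$. Hence $h>0$.

For $\Phi(s)=s^hM^+(s)$, Lemma~\ref{count}(b) reads
\begin{equation}\label{rec}
\Phi(s)\le C_\kappa s^hM(s)+K\kappa^h\,\Phi(s/\kappa)\qquad(s\le\kappa).
\end{equation}
We use this twice. First choose $\kappa\le r_0$ with $K\kappa^h\le1/2$. Then $\Phi(s)\le C_\kappa/c+\frac12\Phi(s/\kappa)$ by \eqref{fek}. Since $\Phi$ is bounded on $[\kappa,1]$, induction over the intervals $[\kappa^{k+1},\kappa^k]$ shows that $\Phi$ is bounded on $(0,1]$. Next choose a new $\kappa\le r_0$ with $K\kappa^h\sup\Phi\le1/2$. Since $\Phi(s)\ge1$ by \eqref{fek}, inequality \eqref{rec} gives $s^hM(s)\ge1/(2C_\kappa)$ for $s\le\kappa$. Thus $M(s)\asymp M^+(s)\asymp s^{-h}$ on $(0,1]$. In particular $\BD(J)=h$, and by Lemma~\ref{count}(a),
\begin{equation}\label{hom}
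M(B(z,r),\rho)\asymp(r/\rho)^h\qquad(z\in J,\ 0<\rho\le r\le r_0).
\end{equation}

It suffices to prove \eqref{ahl} for $r\le r_0$. The upper bound follows by covering $J\cap B(z,r)$ with $M(B(z,r),\rho)$ balls of radius $\rho\to0$. For the lower bound, by compactness we need only consider finite covers of $J\cap\overline{B(z,r/2)}$ by balls $B(z_i,r_i)$ with $z_i\in J$ and $r_i\le r_0$. For small $\rho$, \eqref{hom} gives
$$
(r/\rho)^h\lesssim M(B(z,r/2),\rho)\le\sum_iM(B(z_i,r_i),\rho)\lesssim\sum_i(r_i/\rho)^h .
$$
So $\sum_ir_i^h\gtrsim r^h$, which proves \eqref{ahl}. The remaining assertions follow from \eqref{ahl} and Fact~\ref{gmt}(a).
\end{proof}

\section{Conformal Measures; Existence and Uniqueness}

Let $m=\Hm^h|_J/\Hm^h(J)$, regarded as a probability measure on $\oc$.

\begin{lem}\label{spread}
If $E\subset J$ is Borel and $m(E)>0$, then $\sup_\om m(f_\om(E))=1$.
\end{lem}

\begin{proof}
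Let $z\in E$ be a density point as in Fact~\ref{gmt}(b). For $B=B(z,r)$ take $\om$ from Corollary~\ref{blow}(a). Then $J\setminus f_\om(E)\subset f_\om((J\cap B)\setminus E)$. By \eqref{ahl},
$$
m(J\setminus f_\om(E))\lesssim r^{-h}m(B\setminus E)\lesssim m(B\setminus E)/m(B),
$$
and the right side tends to $0$ with $r$.
\end{proof}

\begin{lem}\label{address}
The set $J_1$ of points having exactly one $p_2$-preimage in $J(\tf)$ is Borel, and $m(J_1)=1$.
\end{lem}

\begin{proof}
Let $k(z)$ be the number of these preimages. Then $1\le k\le K_2$ on $J$ and $k=0$ elsewhere. By Corollary~\ref{julia} and \eqref{bss}, $k(z)=\lim_n\#\{\om:|\om|=n,\ f_\om(z)\in J\}$. So $k$ is Borel, and for every $n$,
\begin{equation}\label{sumk}
k(z)=\sum_{|\om|=n}k(f_\om(z)).
\end{equation}
Let $k_0$ be the least integer for which $E=\{z\in J:k(z)\le k_0\}$ has positive measure. By \eqref{sumk}, $f_\om(E)\cap J\subset E$ for all $\om$, so $m(E)=1$ by Lemma~\ref{spread}. Thus $k=k_0$ almost everywhere. By Fact~\ref{gmt}(c), for $m$-a.e.\ $z$ and all $n$, the left side of \eqref{sumk} and each non-zero term on the right equal $k_0$. For such $z$ exactly one word of each length sends $z$ into $J$, and so $k(z)=1$.
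\end{proof}

Put $X_1=J(\tf)\cap p_2^{-1}(J_1)$. Then $\tf(X_1)\subset X_1$ by \eqref{sumk}, and $p_2:X_1\to J_1$ is a homeomorphism because $J(\tf)$ is compact. We define a Borel probability measure on $J(\tf)$ by
$$
\mh(A)=m(p_2(A\cap X_1))=m(p_2(A)).
$$
It satisfies $\mh\circ p_2^{-1}=m$.

\begin{thm}\label{conf}
The measure $\mh$ is $h$-conformal, and there is no other $h$-conformal measure.
\end{thm}

\begin{proof}
Let $\tf$ be injective on a Borel set $A\subset J(\tf)$. We may assume that $A\subset[j]\times\oc$ for some letter $j$. Since $\tf(X_1)\subset X_1$, the map $f_j$ is injective on $A_1=p_2(A\cap X_1)$. As $p_2(A)\setminus A_1$ is null, Fact~\ref{gmt}(c) gives
$$
\mh(\tf(A))=m(f_j(p_2(A)))=m(f_j(A_1))=\int_{A_1}|f_j'|^h\,dm=\int_A|\tf'|^h\,d\mh .
$$

Now let $\nu$ be any $h$-conformal measure. Iterating the definition on pieces where $\tf^n$ is injective, we get $\nu(\tf^n(A))\le\int_A|(\tf^n)'|^h\,d\nu$ for every Borel set $A$. Given $z\in J$ and $r\le r_0$, take $\om$ from Corollary~\ref{blow}(a). By Corollary~\ref{julia}, $\tf^{|\om|}$ maps $J(\tf)\cap([\om]\times B(z,r))$ onto $J(\tf)$. Hence $\nu(p_2^{-1}(B(z,r)))\gtrsim r^h$. By Fact~\ref{gmt}(a), $\nu\circ p_2^{-1}\ge cm$, with $c\in(0,1)$ independent of $\nu$. Restricting to $X_1$, we get $\nu\ge c\mh$.

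But then $(\nu-c\mh)/(1-c)$ is again an $h$-conformal probability measure, and the same bound applies to it. By induction, $\nu\ge(1-(1-c)^n)\mh$ for all $n$. Thus $\nu\ge\mh$, and so $\nu=\mh$.
\end{proof}

\section{Pressure and Poincar\'e Series}

For $\phi\ge0$ let
$$
\Lo_t\phi(w)=\sum_{j=1}^u\sum_{f_j(y)=w}|f_j'(y)|^{-t}\phi(y)\in[0,\infty].
$$
Then $P_w(t)=\limsup_n\frac1n\log\Lo_t^n\one(w)$ and $T_f(w,t)=\sum_{n\ge1}\Lo_t^n\one(w)$. By the chain rule,
\begin{equation}\label{push}
\Lo_t^{n+|\om|}\one(f_\om(w))\ge L^{-t|\om|}\Lo_t^n\one(w).
\end{equation}
Since $\mh$ is conformal and $m$ has no atoms, all Borel $\phi\ge0$ and $A\subset J(\tf)$ satisfy
\begin{equation}\label{dual}
\int_{\tf^{-1}(A)}\phi\circ p_2\,d\mh=\int_A(\Lo_h\phi)\circ p_2\,d\mh .
\end{equation}

\begin{lem}\label{lower}
Let $q$ and $W$ be as in Lemma~\ref{magn}. For all $n\ge q$ we have $\int\Lo_h^n\one\,dm=1$, and $\Lo_h^n\one\gtrsim1$ on $W$.
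\end{lem}

\begin{proof}
The equality follows from \eqref{dual}. For each $z\in J$ choose $\om$ of length $n-q$ with $f_\om(z)\in J$, and then, by continuity, $r$ with $\diam f_\om(B(z,r))=\lambda$. Then $\om$ magnifies $B(z,r)$. By compactness and the $3r$-covering lemma, we can select finitely many of these pairs $(z_i,r_i)$ so that the balls $B(z_i,2r_i)$ are disjoint and the balls $B(z_i,6r_i)$ cover $J$. Let $w\in W$. By Lemma~\ref{magn}(a), each $B(z_i,2r_i)$ contains a preimage of $w$ under a word of length $n$, at which the derivative is at most $C/r_i$. So, by \eqref{ahl},
\[
\Lo_h^n\one(w)\gtrsim\sum_ir_i^h\gtrsim\sum_im(B(z_i,6r_i))\ge1 .\qedhere
\]
\end{proof}

\begin{thm}\label{press}
For each $t\ge0$, $P_z(t)$ has a constant value $P(t)$ on a neighborhood of $J\setminus Z$. The function $P$ is strictly decreasing and $P(h)=0$. Moreover, $h=T_f(z)=t_0(f)=S_G(z)=s_0(G)$ for all $z\in J\setminus Z$.
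\end{thm}

\begin{proof}
For $z\in J\setminus Z$ choose a ball $D_z$ centered at $z$ such that $2D_z$ misses $Z$ and has diameter at most $\lambda$. All inverse branches of each $f_\om$ are defined on $2D_z$. By Propositions~\ref{small}(a) and~\ref{shrink}, their images have diameter at most $\delta$ and $\lesssim\theta^{|\om|}$.

By Koebe's distortion theorem, $\Lo_t^n\one(w)/\Lo_t^n\one(z)$ is bounded away from $0$ and $\infty$, uniformly in $n$ and $w\in D_z$. So $P_w(t)=P_z(t)$ on $D_z$. Any $z'\in J\setminus Z$ lies in some $f_\om(D_z)$ by Lemma~\ref{onto}, so $P_{z'}(t)\ge P_z(t)$ by \eqref{push}. By symmetry, $P_w(t)$ is constant on $\bigcup_zD_z$.

The same distortion bound and Lemma~\ref{lower} give $1\lesssim\Lo_h^n\one(z)\lesssim1/m(D_z)$ for $n\ge q$. Hence $P(h)=0$. If $f_\om(y)=z$, Cauchy's estimate gives $L^{-|\om|}\le|f_\om'(y)|^{-1}\le C_z\theta^{|\om|}$, with $C_z$ independent of $\om$ and $y$. So $P$ is finite, and $P(t)\le P(s)+(t-s)\log\theta$ for $t>s$.

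In particular $P(t)<0$ for $t>h$, and so $T_f(z)\le h$. On the other hand, $T_f(w,h)=\infty$ for every $w\in\oc$. Indeed, if $w\in\mathcal E$, then $w$ is a critical value of $g_0$ and one term is infinite. Otherwise $w\in g_0^k(W)$ for some $k$, and we apply Lemma~\ref{lower} and \eqref{push}. The series then diverges for all $t\le h$, since $\sum a_i^t<\infty$ implies $\sum a_i^h<\infty$ for positive $a_i$. Thus $t_0(f)=T_f(z)=h$. Finally, $S_G(w,t)=T_f(w,t)$ by Corollary~\ref{julia}.
\end{proof}

\section{Invariant Measures}\label{s:inv}

An invariant probability measure $\mu$ on $J(\tf)$ is metrically exact if $\mu(\tf^n(A))\to1$ for every Borel set $A$ with $\mu(A)>0$. Such a measure has a trivial tail $\sigma$-algebra, and so is ergodic.

\begin{thm}\label{inv}
Exactly one $\tf$-invariant Borel probability measure $\tilde\mu_h$ is absolutely continuous with respect to $\mh$. It is equivalent to $\mh$ and metrically exact.
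\end{thm}

\begin{proof}
Let $\psi=\liminf_n\Lo_h^n\one$. By Lemma~\ref{lower} and Fatou's lemma, $\psi\gtrsim1$ on $J$ and $\int\psi\,dm\le1$. Let $\tilde\mu_h$ be the probability measure proportional to $(\psi\circ p_2)\,\mh$. It is equivalent to $\mh$.

Away from the critical values of the generators, $\Lo_h$ is a finite sum with finite positive coefficients, so $\Lo_h\psi\le\psi$ there. By \eqref{dual}, $\tilde\mu_h(\tf^{-1}(A))\le\tilde\mu_h(A)$ for every Borel set $A$. The same inequality for the complement of $A$ gives equality. Thus $\tilde\mu_h$ is invariant.

Let $\tilde\mu_h(A)>0$ and $E=p_2(A\cap X_1)$, so that $m(E)>0$. If $(\tau,z)\in X_1$ and $f_\om(z)\in J$, then $\tau$ begins with $\om$. Hence $f_\om(E)\cap J\subset p_2(\tf^{|\om|}(A))$, and Lemma~\ref{spread} gives $\sup_n\mh(\tf^n(A))=1$. By absolute continuity, $\sup_n\tilde\mu_h(\tf^n(A))=1$. The last sequence is non-decreasing by invariance, so it tends to $1$. Thus $\tilde\mu_h$ is exact. Being ergodic, it is the only invariant probability measure absolutely continuous with respect to itself, or equivalently with respect to $\mh$.
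\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{nowhere} and Theorem~\ref{press} give (a), (b) and the second half of (e). Theorem~\ref{conf} gives (c) and shows that $m_h=m$. Theorem~\ref{reg} then gives (d), (f), (g) and the first half of (e). Item (h) is Theorem~\ref{inv}.
\end{proof}

\section{An Example}\label{s:ex}

\begin{ex}[\cite{S2,SU}]
Let $f_1(z)=z^2+2$ and $f_2(z)=z^2-2$. The semigroup $\langle f_1,f_2\rangle$ is semi-hyperbolic by \cite[Example~5.8]{S2}, and the open set condition holds with $U=\{|z|<2\}$. Both generators send their critical point $0$ into $[-2,2]=J(f_2)\subset J$. So the exceptional sets $\Delta$ of Lemma~\ref{magn} and $J\setminus J_1$ of Lemma~\ref{address} can both be non-empty. By Theorem~\ref{main} and Lemma~\ref{address}, the conformal measure nevertheless projects exactly to the normalized Hausdorff measure, and the overlap $f_1^{-1}(J)\cap f_2^{-1}(J)$ is null.
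\end{ex}

\end{document}
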